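# Gelfand's equivalence for all Lorentz and unitary pairs over fields of characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a quadratic or hermitian space over a field of characteristic $0$. Let $(\mathfrak g,K)$ be the symmetric pair defined by a non-degenerate hyperplane of $V$. We present the whole category of $(\mathfrak g,K)$-modules by explicit generators and relations. We deduce that every block of Harish-Chandra modules is the category of nilpotent representations of an explicit rational quiver, twisted by an explicit central simple algebra. Januszewski's rational Gelfand equivalence is the case of integral blocks and isotropic ternary quadratic forms. We determine exactly which regular blocks admit an untwisted description, and we classify the indecomposable modules in the quadratic case.

## 1. Previous results and what is new

Over $\mathbb C$, Gelfand [Ge] identified the regular integral blocks of Harish-Chandra modules for $\mathrm{SL}_2(\mathbb R)$ with nilpotent representations of the Gelfand quiver; see also [BG]. Complex quiver descriptions are due to Gelfand and Ponomarev [GP] for the Lorentz group, and to Khoroshkin [K1, K2] for $\mathrm{SU}(n,1)$ and $\mathrm{SO}(n,1)$.

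Over fields that are not algebraically closed, the descriptions of blocks known to me all concern the split Lie algebra $\mathfrak{sl}_2$.

- Januszewski [J] treats every field of characteristic $0$, with $K=\mathrm{SO}(2)$ or another norm-one torus. He identifies the integral blocks with nilpotent representations of a rational Gelfand quiver or a rational cyclic quiver.
- Burban and Drozd [BD] describe the principal block over $\mathbb R$ by the real Gelfand order. They classify its Schurian and absolutely cyclic modules.

For general pairs, Hayashi [H] studies the Brauer obstructions to rationality of irreducible modules, extending the finite-dimensional theory of Tits [T].

This paper extends the main theorem of [J] in three directions:

1. from $\mathrm{SL}_2=\mathrm{Spin}(2,1)=\mathrm{SU}(1,1)$ to both families $\mathrm{Spin}(n,1)$ and $\mathrm{SU}(n,1)$;
2. to the forms of these pairs given by arbitrary quadratic and hermitian spaces;
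3. to all infinitesimal characters, and indeed to all $(\mathfrak g,K)$-modules, with no finiteness condition.

A Brauer twist, absent from [J], turns out to be necessary. I claim no novelty for the complex blocks. I reprove their description, because the descent argument needs a presentation over the whole centre of $U(\mathfrak g)$ together with a uniqueness statement.

## 2. Results

### The pairs

Let $E$ be a field of characteristic $0$ with algebraic closure $\Omega$, and let $r\ge1$. All forms are non-degenerate, $W\subset V$ is a non-degenerate hyperplane, and $\operatorname{disc}=(-1)^{N(N-1)/2}\det$ in dimension $N$. Each pair comes with a field $L\supseteq E$ of degree at most $2$.

- **Type A.** $V$ is hermitian of dimension $r+1$ over a quadratic extension $L/E$. Here $G=\mathrm{SU}(V)$ and $K$ is the stabilizer of $W$. We also allow $L=E$, $G=\mathrm{SL}_{r+1}$, $K=\mathrm S(\mathrm{GL}_r\times \mathrm{GL}_1)$.
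- **Type B.** $V$ is quadratic of dimension $2r+1$. Here $G=\mathrm{Spin}(V)$, $K=\mathrm{Spin}(W)$ and $L=E(\sqrt{\operatorname{disc}W})$.
- **Type D.** $V$ is quadratic of dimension $2r+2$. Here $G=\mathrm{Spin}(V)$, $K=\mathrm{Spin}(W)$ and $L=E$.

Write $\mathfrak g=\operatorname{Lie}G=\mathfrak k\oplus\mathfrak p$. Write $L=E(\delta)$ with $\delta^2=d\in E^\times$, taking $\delta=1$ if $L=E$. A bar denotes the non-trivial automorphism of $L/E$. Statements involving it are void if $L=E$.

The coordinates of the highest weight $\mu\in\mathbb Q^r$ of a $K$-type over $\Omega$ have a common class $\epsilon\in\mathbb Q/\mathbb Z$. In types B and D we have $2\epsilon=0$. In type A we identify $\mathfrak k_\Omega$ with $\mathfrak{gl}_r\subset\mathfrak{gl}_{r+1}/\text{scalars}$, and $(r+1)\epsilon=0$. The category of $(\mathfrak g,K)$-modules over $E$ is a product indexed by the Galois orbits of classes.

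If $L\neq E$ and $2\epsilon\ne0$, Galois descent identifies the factor for $\{\pm\epsilon\}$ with the factor for $\epsilon$ of the split pair over $L$. We therefore lose nothing by assuming that $L=E$ or $2\epsilon=0$. Let $\mathcal M_\epsilon$ be the category of all $(\mathfrak g,K)$-modules over $E$ whose $K$-types have class $\epsilon$.

Define a central simple $E$-algebra
$$
\Delta=\begin{cases}
(d,\operatorname{disc}V)&\text{in type A, if }\epsilon=\frac12\text{ and }L\ne E,\\
C_0(V)&\text{in type B, if }\epsilon=\frac12,\\
C_0(W)&\text{in type D, if }\epsilon=\frac12,\\
E&\text{otherwise.}
\end{cases}
$$
Here $(\cdot,\cdot)$ is a quaternion algebra and $C_0$ is the even Clifford algebra.

### The global theorem

Put $a_0=\epsilon+\frac{r-1}2,\ \epsilon,\ \epsilon+\frac12$ in types A, B, D respectively, and let $X=(a_0+\mathbb Z)^r$. Label $K$-types by $k=\mu+\rho_K$. Those of class $\epsilon$ form the subset $\Lambda\subseteq X$ given by
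$$
\text{A: }k_1>\dots>k_r,\qquad
\text{B: }k_1>\dots>k_{r-1}>|k_r|,\qquad
\text{D: }k_1>\dots>k_r>0 .
$$
The elements of $a_0+\frac12+\mathbb Z$ are called *walls*.

Let $Z$ be the centre of $U(\mathfrak g)$, and use the standard Harish-Chandra coordinates $\lambda_i$, with $\sum\lambda_i=0$ in type A. Put
$$
f(u)=\prod_i(\lambda_i-u)\ \text{ in type A},\qquad f(u)=\prod_i(\lambda_i^2-u^2)\ \text{ in types B, D}.
$$
The ring $Z_\Omega$ is generated by the coefficients of $f$ and, in type D, by $\Pi=\prod_i\lambda_i$. For a wall $c$ put
$$
t_c=\delta^{r+1}f(c)\ \text{ in type A},\qquad t_c=f(c)\ \text{ in types B, D},
$$
except that $t_0=\sqrt{\operatorname{disc}V}\,\Pi$ in type D.

The Galois group acts on highest weights, and hence on $Z_\Omega$, through the $*$-action [T]. On $\lambda$ this action is by duality through $\operatorname{Gal}(L/E)$ in type A. It is trivial in type B. In type D it changes one sign, according to the character of $E(\sqrt{\operatorname{disc}V})$. Thus $t_c\in Z_L$ and $\bar t_c=t_{-c}$. On $K$-types the action factors through $\operatorname{Gal}(L/E)$:
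$$
\bar k=(-k_r,\dots,-k_1)\ \text{ in type A},\qquad \bar k=(k_1,\dots,k_{r-1},-k_r)\ \text{ in type B}.
$$

Consider the quiver with vertex set $X$ and a pair of opposite arrows $x,x^*$ between any two lattice neighbours. An arrow changing $k_i$ to $k_i\pm1$ *crosses the wall* $k_i\pm\frac12$. Let $\widetilde{\mathcal A}$ be its path algebra over $Z_L$, with vertex idempotents $e_k$, modulo the following relations.

- **(R1)** $x^*x=t_ce_k$ if $x$ starts at $k$ and crosses $c$.
- **(R2)** The two paths of length two from a corner of a unit square to the opposite corner are equal.

Put
$$
\mathcal A=\widetilde{\mathcal A}/(e_k:k\notin\Lambda),\qquad \mathcal R=\mathcal A^{\operatorname{Gal}(L/E)},
$$
where bar acts on $Z_L$ and permutes vertices and arrows. A module over any of these algebras is always assumed to be the sum of the images of its idempotents.

**Theorem 1.** *There is a $Z$-linear equivalence $\mathcal M_\epsilon\simeq(\mathcal R\otimes_E\Delta)\text{-}\mathrm{Mod}$. Admissible modules correspond to modules that are finite-dimensional at each Galois orbit of vertices.*

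### The blocks

Let $\mathfrak m\subset Z$ be a maximal ideal. Let $\mathrm{HC}_{\mathfrak m,\epsilon}$ be the category of admissible modules in $\mathcal M_\epsilon$ killed by a power of $\mathfrak m$. The completion $\widehat Z$ acts on these modules and contains a unique copy of $Z/\mathfrak m$ extending $E$. Replacing $E$ by this field, and $\mathfrak m$ by the tautological rational point, does not change the category. So we assume that $\mathfrak m$ is the kernel of a character $\chi:Z\to E$.

Let $S$ be the set of walls $c$ with $\chi(t_c)=0$. Let $S_+$ be $S$ in type A, the positive part of $S$ in type B, and its non-negative part in type D. Put $s=|S_+|$. Put $q=r-1$ in types A and B, and $q=r$ in type D.

In the following quivers, each edge stands for a pair of opposite arrows. A path of length two is *straight* if it increases the same coordinate twice or decreases it twice. **In each quiver, straight paths are zero.**

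- $Q_r$ is the chain $0-1-\dots-r$, with $\bar j=r-j$.
- $Q^D_r$ is $Q_r$ with a loop at $r$. The composites of the loop with the two arrows between $r-1$ and $r$ are zero.
- $Q^B_r$ is the chain with $r$ replaced by two copies $r^+,r^-$, both joined to $r-1$. The two $2$-cycles $r-1\to r^\pm\to r-1$ are equal. Bar exchanges $r^\pm$ and fixes the other vertices.
- $Q^A_r$ has vertices $(a,b)$ with $0\le a<b\le r+1$, and edges between lattice neighbours. Unit squares commute as in (R2). An arrow $x$ has *label* $j(x)=j$ if it moves a coordinate between $j-1$ and $j$. At each vertex with $b>a+1$ we impose $\sum_x(-1)^{j(x)}x^*x=0$, summed over the arrows starting there. Bar is $(a,b)\mapsto(r+1-b,r+1-a)$.

An object of $\operatorname{Rep}^{\rm nil}(Q;\Delta)$ consists of three things:

- a finite-dimensional nilpotent representation of $Q$ over $L$ satisfying the relations;
- a semilinear involution covering bar;
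- an $E$-linear action of $\Delta$ commuting with $L$, the quiver action and the involution.

For $\Delta=E$ these are the rational quiver representations of [J].

**Theorem 2.** *If $s<q$, then $\mathrm{HC}_{\mathfrak m,\epsilon}=0$. In the following cases, $\mathrm{HC}_{\mathfrak m,\epsilon}\simeq\operatorname{Rep}^{\rm nil}(Q;\Delta)$.*

| Type | Condition | $Q$ |
|---|---|---|
| A | $s=r+1$ | $Q^A_r$ |
| B | $s=r$ | $Q^B_r$ |
| D | $s=r+1$ | $Q^D_r$ |
| A | $s=r$ | $Q_r$ |
| B | $s=r-1$ and $0\in S$ | $Q_1$ |

*In all remaining cases $s=q$, and $\mathrm{HC}_{\mathfrak m,\epsilon}$ is equivalent to the category of finite length $\Delta'[[t]]$-modules. Here $\Delta'=\Delta\otimes(d,\chi(t_0))$ if $L\ne E$ and $\epsilon=\frac12$, and $\Delta'=\Delta$ otherwise.*

The first three rows are the blocks containing a non-zero finite-dimensional module. We call them *regular*.

To recover [J], take type B with $r=1$ and $V$ isotropic. Then $G=\mathrm{SL}_2$, the group $K$ is any one-dimensional torus, and $\Delta$ is split. For $\lambda_1=\ell/2$ and $\epsilon=(\ell-1)/2$, we get the Gelfand quiver $Q_1^B$ if $\ell\ge1$ and the cyclic quiver $Q_1$ if $\ell=0$. This gives the equivalences of categories in Theorems A and B of [J] and in their twisted version.

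## 3. Four lemmas

**Lemma 3.** *All shortest paths from $k$ to $k'$ define the same element $p_{k'k}\in\widetilde{\mathcal A}$. A path that is longer by $2n$ equals $p_{k'k}$ times a product of $n$ elements $t_c$. The $Z_L$-module $e_{k'}\widetilde{\mathcal A}e_k$ is free on $p_{k'k}$.*

*Proof.* Use (R2) to sort the steps of a path by coordinate, and (R1) to cancel backtracks. For freeness, consider the module with one copy of $Z_L$ at each vertex, in which increasing arrows act by $1$ and decreasing arrows by $t_c$. There $p_{k'k}$ acts by a non-zero element of the domain $Z_L$. ∎

For $k\in X$ and $1\le i\le q$, let $\operatorname{gap}_i(k)$ be the set of walls $c$ with $k_{i+1}<c<k_i$. For $i=q$, use instead $|k_r|<c<k_{r-1}$ in type B, and $0\le c<k_r$ in type D. Then $k\in\Lambda$ if and only if all its gaps are non-empty. In that case they are pairwise disjoint. Put
$$
\operatorname{gap}_i(k,k')=\operatorname{gap}_i(k)\cap\operatorname{gap}_i(k'),\qquad g_i(k,k')=\prod_{c\in\operatorname{gap}_i(k,k')}t_c .
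$$

**Lemma 4.** *We have $g_i(k,k')\,p_{k'k}=0$ in $\mathcal A$. If the box spanned by $k$ and $k'$ lies in $\Lambda$, then all $\operatorname{gap}_i(k,k')$ are non-empty.*

*Proof.* Some corner $k''$ of the box satisfies $\operatorname{gap}_i(k'')=\operatorname{gap}_i(k,k')$. This proves the second claim. Route a shortest path through $k''$. At $k''$, insert a detour that lowers the $i$-th coordinate across all walls of this gap and then returns. The new path meets $X\setminus\Lambda$, so it vanishes in $\mathcal A$. By (R1) it equals $g_i(k,k')p_{k'k}$. ∎

Note that $Z_\Omega$ is a polynomial ring in $q+1$ variables.

**Lemma 5.** *Consider all walls in type A, positive walls in type B, and non-negative walls in type D. For distinct such walls $c_1,\dots,c_q$, the subscheme $t_{c_1}=\dots=t_{c_q}=0$ of $\operatorname{Spec}Z_\Omega$ is an affine line. For any other such wall $c$, the function $t_c$ does not vanish identically on it.*

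*Proof.* Use polynomial division. In type A the equations say that
$$f(u)=\Big(u^2+u\sum c_i+y\Big)\prod(c_i-u)$$
with $y$ free. In type B they say that $f(u)=(y-u^2)\prod(c_i^2-u^2)$ with $y$ free. In type D the latter formula holds, and $\Pi^2=y\prod c_i^2$. If no $c_i$ is zero, then $\Pi$ is a free coordinate. Otherwise $\Pi=0$ is one of the equations, and $y$ is a free coordinate. The last claim follows from these formulas. ∎

**Lemma 6.** *The graph $\Lambda$ is connected. Let $\gamma$ be a function from its arrows to an abelian group. Suppose that $\gamma(x^*)=\gamma(x)^{-1}$, and that the product of $\gamma$ around each unit square in $\Lambda$ is $1$. Then $\gamma$ is a coboundary: $\gamma(k\to k')=b_{k'}/b_k$ for suitable $b_k$.*

*Proof.* Given $k,k'\in\Lambda$, raise the coordinates of either one, in the order $1,\dots,r$, to the coordinatewise maximum. This path stays in $\Lambda$, so $\Lambda$ is connected.

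The coordinatewise median of three points of $\Lambda$ lies in $\Lambda$, because taking medians preserves each defining inequality. Consider a non-trivial closed path based at $o$, and a vertex $k$ on it at maximal $\ell^1$-distance from $o$. Its predecessor and successor are both closer to $o$. If they coincide, cancel the backtrack. Otherwise they differ from $k$ in different coordinates, and their median with $o$ is the fourth corner of a unit square. Replace $k$ by that corner.

Either operation preserves the product of $\gamma$ along the path and lowers the sum of the distances to $o$. So the product along every closed path is $1$. ∎

## 4. A presentation over a splitting field

Let $E'\subseteq\Omega$ be a field containing $L$ over which $K$ is split. Work over $E'$. For $k\in\Lambda$, let $T_k$ be the corresponding $K$-type and put $P_k=U(\mathfrak g)\otimes_{U(\mathfrak k)}T_k$. Define
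$$
\mathcal H=\bigoplus_{k,k'}e_{k'}\mathcal He_k,\qquad e_{k'}\mathcal He_k=\operatorname{Hom}_{\mathfrak g,K}(P_{k'},P_k),
$$
with multiplication opposite to composition. For any module $M$, this algebra acts on the left on $\bigoplus_kM_k$, where $M_k=\operatorname{Hom}_K(T_k,M)=\operatorname{Hom}_{\mathfrak g,K}(P_k,M)$.

Put $\mathcal H^1_{k'k}=\operatorname{Hom}_K(T_{k'},\mathfrak p\otimes T_k)\subseteq e_{k'}\mathcal He_k$. The weights of $\mathfrak p$ are the positive and negative unit vectors, together with $0$ in type D. Each has multiplicity one. So $\dim\mathcal H^1_{k'k}\le1$. This space vanishes unless $k,k'$ are neighbours, or $k=k'$ in type D.

A *frame* is a $Z_{E'}$-algebra isomorphism $E'\otimes_L\mathcal A\to\mathcal H$ that preserves the $e_k$ and sends each arrow $k\to k'$ into $\mathcal H^1_{k'k}$. Multiplying the images of the arrows by a coboundary gives another frame.

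**Proposition 7.** *A frame exists, and any two frames differ by a coboundary.*

The proof uses the following part of the Gelfand–Tsetlin formulas [GT], [VK, §18.1]. For orthogonal algebras these are also formulas (12)–(17) of [GI], with deformation parameter $1$.

**(GT)** Let $F_\lambda$ be the irreducible $G$-module with highest weight $\lambda-\rho$, of class $\epsilon$. Its restriction to $K$ is the multiplicity-free sum of the $T_k$ with $k\prec\lambda$, which means
$$
\begin{aligned}
\text{A: }&\lambda_1>k_1>\lambda_2>\dots>k_r>\lambda_{r+1},\\
\text{B: }&\lambda_1>k_1>\dots>k_{r-1}>\lambda_r>|k_r|,\\
\text{D: }&\lambda_1>k_1>\dots>\lambda_r>k_r>|\lambda_{r+1}|.
\end{aligned}
$$
In orthonormal Gelfand–Tsetlin bases, adding the top row to a pattern defines a $K$-embedding $v_k:T_k\to F_\lambda$. Let $\xi$ be the infinitesimal rotation in the last two coordinates in types B and D, and $E_{r,r+1}+E_{r+1,r}$ in type A. For $k,k'\prec\lambda$, the component $T_k\to T_{k'}$ of $\xi$ is as follows.

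- If $k,k'$ are neighbours across the wall $c$, it is $|f(c)(\lambda)|^{1/2}$ times a non-zero matrix independent of $\lambda$.
- If $k=k'$ in type D, it is $\Pi(\lambda)$ times a matrix independent of $\lambda$.
- Otherwise it is zero.

All coefficients are algebraic numbers, so these formulas apply over $\Omega$.

*Proof of Proposition 7.* In Steps 1–4 we take $E'=\Omega$.

**Step 1: the $F_\lambda$ jointly form a faithful $\mathcal H$-module.** This is a version of a classical argument of Harish-Chandra. Let $I$ be the space of regular sections of the homogeneous bundle on $G/K$ with fibre $T_k^*$. Differentiation at the base point gives a $\mathfrak g$-map $P_k\to I^*$. By the PBW theorem, the filtration pieces of $P_k$ are the duals of the jet spaces at that point. Since $G/K$ is affine, every jet comes from a global section. Hence the map is injective.

Now $I^*$ is a product of finite-dimensional irreducible modules. So the homomorphisms $P_k\to F_\lambda$ have zero common kernel, which proves the claim.

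**Step 2: construction of the homomorphism.** The element $\xi$ generates $\mathfrak p$ as a $K$-module. Let $x:k\to k'$ be an arrow of $\Lambda$ crossing $c$. By (GT), the component $\mathfrak p\otimes T_k\to T_{k'}$ of the action on $F_\lambda$ is $|f(c)(\lambda)|^{1/2}$ times a fixed non-zero $K$-map. Thus $\mathcal H^1_{k'k}$ has a basis vector $h_x$ with
$$
h_xv_k=|f(c)(\lambda)|^{1/2}\,v_{k'}\qquad\text{whenever }k,k'\prec\lambda .
$$
In the same way, using Step 1, we get $\mathcal H^1_{kk}\subseteq\Omega\,\Pi e_k$ in type D.

Suppose that $x$ changes the $i$-th coordinate and $k,k'\prec\lambda$. By interlacing, $f(c)(\lambda)$ is non-zero and its sign depends only on $i$. So $t_c(\lambda)=\eta_i|f(c)(\lambda)|$ for a constant $\eta_i\ne0$. Multiply $h_x$ by $\eta_i$ whenever $x$ decreases the $i$-th coordinate.

The set $\{k\in X:k\prec\lambda\}$ is a box contained in $\Lambda$, and $t_c(\lambda)=0$ on the walls bounding it. Therefore (R1) holds on $F_\lambda$, including for arrows that leave $\Lambda$, which act by zero. A box containing two opposite corners of a square contains all four, so (R2) holds too. By Step 1, the assignment $x\mapsto h_x$ defines a homomorphism $\varphi:\mathcal A_\Omega\to\mathcal H$.

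**Step 3: surjectivity.** The image $\mathcal H'$ of $\varphi$ contains every $\mathcal H^1_{k'k}$. Hence the subspace
$$
\bigoplus_{k'}T_{k'}\otimes e_{k'}\mathcal H'e_k\ \subseteq\ \bigoplus_{k'}T_{k'}\otimes e_{k'}\mathcal He_k=P_k
$$
is stable under $K$ and $\mathfrak p$. It contains the generating copy of $T_k$, so it equals $P_k$.

**Step 4: injectivity.** By Lemma 3, it suffices to consider an element $zp_{k'k}$ of the kernel, with $z\in Z_\Omega$. Write $g_i=g_i(k,k')$. By Lemma 4, it is enough to show that $z\in(g_1,\dots,g_q)$. This is clear if some $\operatorname{gap}_i(k,k')$ is empty, so assume that none is.

The zero set of this ideal is the union of the lines of Lemma 5 with $c_i\in\operatorname{gap}_i(k,k')$. The ideal thus defines a complete intersection, which has no embedded components. At the generic point of each line the other factors of the $g_i$ are units, so the scheme is reduced there. Hence the ideal is radical.

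Each line contains infinitely many points $\lambda$ with $k,k'\prec\lambda$. Indeed, take $\lambda_{i+1}=c_i$ for $1\le i\le q$, and let $\lambda_1$ be a large wall. In type A, determine $\lambda_{r+1}$ by $\sum\lambda_i=0$; it is a wall because $(r+1)\epsilon=0$. On these $F_\lambda$ the element $p_{k'k}$ acts non-trivially, so $z(\lambda)=0$. Thus $z$ vanishes on all the lines and lies in the ideal.

**Step 5: uniqueness, over any $E'$.** Two frames satisfy $\varphi'(x)=\gamma(x)\varphi(x)$ for some scalars $\gamma(x)\ne0$. By Lemma 4 and the construction in Step 4, each edge or unit square of $\Lambda$ lies in some box $\{k\prec\lambda\}$. So the paths occurring in its relation (R1) or (R2) are non-zero. Comparing these relations in the two frames shows that $\gamma$ satisfies the hypotheses of Lemma 6.

**Step 6: existence over $E'$.** We have $\mathcal H_\Omega=\Omega\otimes_{E'}\mathcal H_{E'}$. Choose an oriented spanning tree of $\Lambda$. Change $\varphi$ by a coboundary so that the arrows of the tree map into $\mathcal H_{E'}$. For $\sigma\in\operatorname{Gal}(\Omega/E')$, the frames $\sigma\varphi\sigma^{-1}$ and $\varphi$ agree on the tree. By Step 5 they are equal. So $\varphi$ is defined over $E'$. ∎

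## 5. Proof of Theorem 1

Take $E'/E$ finite Galois as in §4, with group $\Gamma$, and fix a frame
$$\varphi:E'\otimes_E\mathcal R=E'\otimes_L\mathcal A\to\mathcal H.$$
The action of $\Gamma$ on the first factor of $E'\otimes_E\mathcal R$ permutes vertices and arrows through $\operatorname{Gal}(L/E)$.

### A single Brauer class controls the descent

For $\sigma\in\Gamma$ and $k\in\Lambda$, choose a $\sigma$-semilinear $K$-isomorphism $j_{\sigma,k}:T_k\to T_{\sigma k}$. These maps induce a semilinear automorphism $J_\sigma$ of $\bigoplus_kP_k$. Conjugation by $J_\sigma$ is a semilinear automorphism $\alpha_\sigma$ of $\mathcal H$, and $\alpha_\sigma\varphi\sigma^{-1}$ is a frame.

Rescaling the $j_{\sigma,k}$ changes this frame by an arbitrary coboundary. By Proposition 7, we may therefore assume that $\alpha_\sigma\varphi=\varphi\sigma$ for all $\sigma$. In particular, every $J_\sigma$ commutes with $\varphi(\mathcal R)$.

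By Schur's lemma for $T_k$, the operator $J_\sigma J_\tau J_{\sigma\tau}^{-1}$ is a scalar on each $P_k$. It commutes with all arrows, and $\Lambda$ is connected. So the scalar is independent of $k$. Thus
$$\mathcal C=\bigoplus_{\sigma\in\Gamma}E'J_\sigma$$
is a crossed product, and hence a central simple $E$-algebra.

Now regard the $P_k$ as modules over $E$. They are finitely generated and projective, since $K$ is linearly reductive. They generate $\mathcal M_\epsilon$, since every irreducible $K$-module over $E$ of class $\epsilon$ is a summand of some $T_k$. Because $E'\otimes_EE'=\prod_\Gamma E'$, every homomorphism between them is uniquely a sum of $\sigma$-semilinear ones. Therefore
$$
\bigoplus_{k,k'}\operatorname{Hom}_{\mathcal M_\epsilon}(P_{k'},P_k)=\bigoplus_\sigma\mathcal H^{\rm op}J_\sigma=\mathcal R^{\rm op}\otimes_E\mathcal C .
$$
By Morita theory for a generating set of finitely generated projectives, the functor $M\mapsto\bigoplus_k\operatorname{Hom}_{\mathcal M_\epsilon}(P_k,M)$ is an equivalence
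$$
\mathcal M_\epsilon\simeq(\mathcal R\otimes_E\mathcal C^{\rm op})\text{-Mod}.\tag{1}
$$
It is $Z$-linear and has the stated effect on admissibility. It remains to prove the Brauer equivalence $\mathcal C^{\rm op}\sim\Delta$.

### Identification of the class

In type A with $L=E$, take $E'=E$.

If $k$ is Galois-fixed, then $\mathcal C$ is the endomorphism algebra of $T_k$ as a $K$-module over $E$. For $\epsilon=0$, the trivial $K$-type shows that $\mathcal C$ is split. In type D with $\epsilon=\frac12$, take the spin $K$-type. Over $E$ it is isotypic of the same type as the left $K$-module $C_0(W)$. Hence $\mathcal C\sim C_0(W)^{\rm op}$.

In the remaining cases $\epsilon=\frac12$, and we use a finite-dimensional $G$-module $Y$ over $E$ with $\operatorname{End}(Y)\cong\Delta^{\rm op}$.

- In type B, take $Y=C_0(V)$ under left multiplication.
- In type A we have $r+1=2m$. Take $Y=\bigwedge_L^mV$, viewed over $E$. Its endomorphism algebra has dimension $4$ and contains $L$ and the semilinear Hodge star. In an orthogonal basis, the square of the star is $(-1)^m\det V=\operatorname{disc}V$. So this algebra is $(d,\operatorname{disc}V)$.

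In both cases $Y_\Omega$ is a multiple of one $F_\lambda$, and this module has exactly two $K$-types $k,k'$. They are joined by an arrow $x$ crossing the wall $0$, and bar exchanges them.

Consider the module corresponding to $Y$ under (1). By Lemma 3, the image of $\mathcal A$ on its extension to $L$ is spanned by $e_k,e_{k'},x,x^*$. So the image of $\mathcal R$ is generated by
$$
\mathbf i=\delta(e_k-e_{k'}),\qquad\mathbf j=x+x^*,\qquad\text{where}\quad \mathbf i^2=d,\quad\mathbf j^2=t_0(\lambda),\quad\mathbf{ij}=-\mathbf{ji}.\tag{2}
$$
In type B, $t_0(\lambda)=\prod\lambda_i^2$ is a non-zero square. In type A the $\lambda_i$ are non-zero and symmetric about $0$, so $t_0(\lambda)=\prod_{i\le m}N_{L/E}(\delta\lambda_i)$. In either case the image of $\mathcal R$ is $M_2(E)$.

Thus $\operatorname{End}(Y)$ is the endomorphism algebra of a non-zero finite-dimensional $M_2(\mathcal C^{\rm op})$-module. Hence $\Delta^{\rm op}\sim\mathcal C$. ∎

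## 6. Proof of Theorem 2

By Galois descent, $\mathcal R$-modules are the same as $\mathcal A$-modules with a compatible semilinear involution. Put $\widehat{\mathcal A}=\widehat Z\otimes_Z\mathcal A$. By Theorem 1, we must describe such modules over $\widehat{\mathcal A}$ that have finite-dimensional vertex spaces and are killed by a power of $\mathfrak m$. All equivalences below are $E$-linear, so the commuting action of $\Delta$ is carried along.

### 6.1 Reduction to finitely many vertices

Call $k\in X$ *live* if each $\operatorname{gap}_i(k)$ meets $S$. Live vertices lie in $\Lambda$. If $k$ is not live, then some $g_i(k,k)$ is a unit of $\widehat Z_L$, so $e_k=0$ in $\widehat{\mathcal A}$ by Lemma 4. In particular $\widehat{\mathcal A}=0$ if $s<q$.

Call the connected components of $\mathbb R\setminus S$ *chambers*, and let $[k]$ be the tuple of chambers containing $k_1,\dots,k_r$. Whether $k$ is live depends only on $[k]$. In type B this uses $S=-S$, which also holds whenever $L\ne E$.

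Write $t_c=w_c\tau_c$, with units $w_c\in\widehat Z_L$ chosen as follows.

- For $c\notin S$, take $w_c=t_c$.
- For $c\in S$ in the first row of the table, take $w_c=w\prod_{c'\in S\setminus\{c\}}|c-c'|$. Here $w\in\mathbb Q_{>0}$ is chosen so that $w_0=1$ if $0\in S$.
- For $c\in S$ in all other cases, take $w_c=1$.

Then $\bar w_c=w_{-c}$.

Define $\widetilde{\mathcal B}$ over $\widehat Z_L$ in the same way as $\widetilde{\mathcal A}$, with three changes. Its vertices are the $r$-tuples of chambers, its arrows move one entry across one wall of $S$, and $\tau_c$ replaces $t_c$. Let $\mathcal B$ be its quotient by the non-live vertices.

Choose factorizations $w_c=u_c^+u_c^-$, and define a functor $\Phi$ from $\widehat Z\otimes_Z\widetilde{\mathcal A}$ to $\widetilde{\mathcal B}$, both viewed as linear categories. It sends $k$ to $[k]$. An arrow crossing $c$ in direction $\pm$ goes to $u_c^\pm$ times the corresponding arrow if $c\in S$, and to $u_c^\pm$ times the identity otherwise.

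This respects (R1) and (R2) and is surjective on vertices. It sends $p_{k'k}$ to a unit multiple of $p_{[k'][k]}$. Lemma 3 holds for $\widetilde{\mathcal B}$ with the same proof, so $\Phi$ is fully faithful. Factoring out the non-live vertices gives an equivalence of linear categories
$$\Phi:\widehat{\mathcal A}\to\mathcal B .$$

### 6.2 Galois equivariance

Suppose that $L\ne E$ and that we are in a row of the table. We claim that if $0$ is a wall, then $w_0=u\bar u$ for some $u\in\widehat Z_L$.

This is clear if $0\in S$, which is the case in the fifth row. It is also the case in the fourth row: there $S=-S$ and the roots of $\chi(f)$ sum to zero, so the remaining root is $0$. If $0\notin S$, we are in one of the first two rows, and
$$
\chi(t_0)=\prod_{c\in S,\ c>0}(-dc^2)\ \text{ in type A},\qquad \chi(t_0)=\prod_{c\in S_+}c^2\ \text{ in type B}.
$$
Both are norms from $L$. Moreover $t_0/\chi(t_0)\in1+\mathfrak m\widehat Z$ is a square in $\widehat Z$ by Hensel's lemma. This proves the claim.

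Now take
$$
(u_c^+,u_c^-)=(1,w_c)\ \text{ for }c>0,\qquad(w_c,1)\ \text{ for }c<0,\qquad(u,\bar u)\ \text{ for }c=0 .
$$
Then $\overline{u_c^\pm}=u_{-c}^\mp$. So $\Phi$ commutes with bar on all arrows in type A, and on arrows changing the last coordinate in type B. The other arrows between live vertices in type B cross positive walls. Bar preserves their wall and direction, and their factors $u_c^\pm$ lie in $\widehat Z$.

Thus $\Phi$ commutes with bar. It therefore induces an equivalence on modules with semilinear involution.

### 6.3 Identification of the quivers

Write $S_+=\{c_1>\dots>c_s\}$ and $y_j=\tau_{c_j}$. Let $I_0$ be the top chamber, and $I_j$ the chamber immediately below $c_j$.

**The coefficient ring.** In type A, the polynomial $f-\chi(f)$ has degree at most $r-1$, and its coefficients are regular parameters of $\widehat Z_L$. By Lagrange interpolation, so are its values at any $r$ distinct points. If $s=r+1$, its values on $S$ satisfy the single linear relation
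$$\sum_j \frac{f(c_j)}{\prod_{i\ne j}(c_j-c_i)}=0.$$
So in the first row
$$
\widehat Z_L=L[[y_1,\dots,y_{r+1}]]\Big/\Big(\sum_j(-1)^jy_j\Big),\tag{3}
$$
and in the fourth row $\widehat Z_L=L[[y_1,\dots,y_r]]$.

Interpolation in $u^2$ gives $\widehat Z_L=L[[y_1,\dots,y_r]]$ in the second row, and $\widehat Z_L=L[[y_1,\dots,y_{r-1},t_0]]$ in the fifth.

In the third row $\widehat Z=E[[y_1,\dots,y_{r+1}]]$. Indeed, if $0\notin S$, then $\chi(\Pi)\neq0$, so the non-leading coefficients of $f$ as a polynomial in $u^2$ are local coordinates, and we interpolate. If $0\in S$, then $y_{r+1}$ is a multiple of $\Pi$, and we interpolate $(f(u)-\Pi^2)/u^2$.

**The vertices.** Think of a tuple as $r$ particles occupying chambers. In the fifth row there are two live tuples. The first $r-1$ particles occupy $I_0,\dots,I_{r-2}$, and the last occupies $\pm I_{r-1}$. Relation (R1) kills all $y_j$ and identifies $t_0$ with the sum of the two $2$-cycles. This gives $Q_1$, with bar exchanging its vertices.

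In the other rows, record a live tuple by its empty chambers, or *holes*.

- Row 1: there are two holes among $I_0,\dots,I_{r+1}$.
- Rows 3 and 4: there is one hole among $I_0,\dots,I_r$.
- Row 2: the numbers $|k_i|$ leave one hole among $I_0,\dots,I_r$, where $I_r=(-c_r,c_r)$. If the hole is $I_r$, the last particle lies in $I_{r-1}$ or $-I_{r-1}$. This gives two tuples $r^\pm$.

These are the stated vertices, edges and Galois actions. An arrow crossing $c_j$ (or $-c_j$, in type B) moves a hole between $j-1$ and $j$; we say it has label $j$.

**The relations.** In $\mathcal B$ the $y_j$ are central. Apart from (3), the defining relations are the following.

(i) Suppose a particle of a live tuple $v$ can cross $c_j$ (or $-c_j$, in type B). Then $y_je_v$ is the corresponding $2$-cycle if the new tuple is live, and is zero otherwise.

(ii) Two successive moves of different particles can be interchanged if the other intermediate tuple is live. Otherwise their product is zero.

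In (ii), the other order fails to be live exactly when one hole moves twice in the same direction. So (ii) says that straight paths vanish and unit squares commute.

Relation (i) expresses every $y_je_v$ in terms of arrows, with two exceptions.

- In row 3, the element $y_{r+1}e_r$ is not expressed. It is the loop of $Q_r^D$. Since $y_{r+1}$ vanishes at the other vertices, its centrality amounts to the two loop relations.
- In row 1, the element $y_je_{(j-1,j)}$ is not expressed. It is determined by (3). At the vertices with $b>a+1$, relation (3) becomes the alternating relation of $Q_r^A$.

In row 2, relation (i) gives two expressions for $y_re_{r-1}$. Their equality is the extra relation of $Q_r^B$.

It remains to check that centrality of the eliminated $y_j$ imposes no further relation. Define them by these formulas in the algebra of the stated quiver, and let $x$ be an arrow with label $i$. We check that $xy_j=y_jx$.

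- If $j=i$, both sides equal $xx^*x$.
- If $|j-i|\ge2$, either both sides vanish, or they agree by commutativity of a unit square.
- If $j=i\pm1$, consider the chamber adjacent to $c_j$ that $x$ does not affect. If it is occupied, then one side is zero and the other contains a straight path.
- If that chamber is empty, we are either in the case of the loop relations or in row 1. In row 1 there are only two holes, so this happens for at most one $j$. For that $j$, the identity follows from the others and (3).

Finally, each $y_j$ is a combination of paths of positive length, as is $t_0$ in row 5. Conversely, by Lemma 3, long paths lie in high powers of $\mathfrak m\mathcal B$. So nilpotence is equivalent to annihilation by a power of $\mathfrak m$. This proves all five rows.

### 6.4 The remaining cases

Now $s=q$ and there is exactly one live tuple. By §6.1, all live vertices of $\widehat{\mathcal A}$ are isomorphic, with endomorphism ring $\widehat Z_L/(t_c:c\in S_+)$. This ideal is Galois-stable. By Lemma 5, the ring is therefore $L\otimes_E\mathcal O$ with $\mathcal O\cong E[[t]]$.

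If $L=E$, we are done. If $L\ne E$ and $\epsilon=0$, there is a live vertex $k=\bar k$: take $k_r=0$ in type B, and $k_{r+1-i}=-k_i$ in type A. Then $e_k$ generates $\widehat Z\otimes_Z\mathcal R$ as a two-sided ideal, and its corner ring is $\mathcal O$.

If $L\ne E$ and $\epsilon=\frac12$, choose a live $k$ such that $k$ and $\bar k$ are neighbours across the wall $0$. In type B take $k_r=\frac12$. In type A, $r$ is odd; take the middle coordinate to be $\frac12$ and the others symmetric. The idempotent $e_k+e_{\bar k}$ again generates the whole algebra as an ideal. Its corner ring is the quaternion algebra $(d,t_0)$ over $\mathcal O$, with generators as in (2). Since $t_0/\chi(t_0)$ is a square in $\mathcal O$, this ring is $(d,\chi(t_0))[[t]]$.

Morita equivalence and tensoring with $\Delta$ finish the proof. ∎

## 7. Consequences

**Corollary 8.**

(a) *Two regular blocks of the same type and the same $r$ are $E$-linearly equivalent if and only if they have the same field $L$ and the same Brauer class $[\Delta]$.*

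(b) *A regular block is equivalent to the category of nilpotent representations of some rational quiver with relations, in the sense of [J], if and only if $\Delta$ is split.*

*Proof.* Theorem 2 gives both "if" statements. The simple objects of $\operatorname{Rep}^{\rm nil}(Q;\Delta)$ correspond to the Galois orbits of vertices. For a fixed vertex, the endomorphism algebra is the division algebra in the class of $\Delta^{\rm op}$. For an orbit of size two, it has centre $L$. Each regular quiver has a fixed vertex, namely $0$ or $(0,r+1)$, and has an orbit of size two if $L\ne E$. This proves (a).

A simple nilpotent representation of any rational quiver has zero arrows and is supported on one orbit. By Galois descent its endomorphism algebra is commutative. This proves (b). ∎

For example, take $E=\mathbb Q$, $V=\langle1,\dots,1,-1\rangle$ of dimension $n+1$, $W=\langle1,\dots,1\rangle$ and $\epsilon=\frac12$. By the periodicity of Clifford algebras, $\Delta$ is split for $n\equiv0,1,2,7\pmod 8$, and is Brauer equivalent to $(-1,-1)$ otherwise. So the untwisted form of the theorem of [J] already fails for the block of the spin representation of $\mathrm{Spin}(4,1)$.

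For the last result we use the following special case of the Main Theorem of Bennett-Tennenhaus and Crawley-Boevey [BC]. Consider the path algebra of a finite quiver over a finite-dimensional division $E$-algebra. Impose relations $\theta^2=d_\theta\in E^\times$ on certain *special* loops $\theta$. Impose also zero relations of length at least two, which neither begin nor end with a special loop and contain no $\theta^2$. The resulting algebra is called *clannish* if two conditions hold:

- at most two arrows start, and at most two end, at each vertex;
- each non-special arrow has, on each side, at most one continuation by an arrow that is not a zero relation.

For a clannish algebra, the string and band modules constructed in [BC] form a complete and irredundant list of the finite-dimensional indecomposable modules.

**Corollary 9.** *In types B and D, every regular block is the category of nilpotent finite-dimensional modules over an explicit clannish algebra. Its indecomposable objects are therefore exactly the nilpotent string and band modules. In every other block of these types, the indecomposables are uniserial and are determined by their top and their length.*

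*Proof.* Replace $\Delta$ by the division algebra in its class. The algebra of $Q^D_r$ over $\Delta$ is clannish, with no special loop.

In $Q^B_r$, write $b_\pm:r-1\to r^\pm$ and $a_\pm=b_\pm^*$. Merge $r^+$ and $r^-$ into one vertex, and put
$$
\theta=\delta(e_{r^+}-e_{r^-}),\qquad b=b_++b_-,\qquad a=\delta(a_+-a_-).
$$
These elements are Galois-invariant, and over $L$ this change of generators is invertible. So the invariant algebra is that of the chain $0-\dots-r$ with a special loop $\theta$ at $r$. Its relations are $\theta^2=d$, $ab=0$, and the vanishing of straight paths. After tensoring with $\Delta$, this algebra is clannish. Here nilpotence refers to the ideal generated by the non-special arrows. Nilpotent modules are closed under direct summands, so [BC] gives the list.

In the other non-zero blocks, the radical of the completed algebra is generated by one normal element: either $t$, or the sum of the two arrows of $Q_1$. Hence the radical layers of its indecomposable projectives are simple, on both sides. Its quotients by powers of the radical are therefore serial Artinian rings, and the last assertion is Nakayama's theorem. ∎
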